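# Four-coloring $(P_6+rP_2)$-free graphs in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Spirkl and Zhong proved that 4-Precoloring Extension is solvable in polynomial time on $P_6$-free graphs. We extend this to $(P_6+rP_2)$-free graphs for every fixed $r$, without using their theorem. The same method gives a polynomial algorithm for List 3-Coloring on $rP_7$-free graphs. We also show that 4-Coloring is NP-complete on $(P_5+3P_4)$-free graphs.

## 1. Introduction

A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. We write $P_t$ for the $t$-vertex path, $+$ for disjoint union, and $rH$ for $r$ disjoint copies of $H$. A *linear forest* is a disjoint union of paths. The problem 4-Precoloring Extension asks whether a given proper 4-coloring of some vertices extends to the whole graph.

**Previous results.** 4-Coloring on $H$-free graphs is NP-complete if $H$ is not a linear forest (see [17]) or if $H$ contains $P_7$ (Huang [13]). 4-Precoloring Extension is polynomial when $H$ is an induced subgraph of one of the following:

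- $P_6$ (Chudnovsky, Spirkl and Zhong [5]);
- $P_5+rP_1$ (Couturier, Golovach, Kratsch and Paulusma [6]);
- $rP_3$ (Hajebi, Li and Spirkl [12]).

To my knowledge these are all the known polynomial cases; see the recent summary in [17]. They do not cover $P_4+P_2$, $P_5+P_2$ or $P_6+P_1$.

**New results.** The main theorem of [5] is the case $r=0$ of the following.

**Theorem 1.** *For every fixed $r\ge0$, 4-Precoloring Extension is solvable in polynomial time on $(P_6+rP_2)$-free graphs. The algorithm finds an extension if one exists.*

Unless P = NP, this extends neither to arbitrary lists [11] nor to five colors [13], even for $r=0$.

List 3-Coloring was known to be polynomial on $P_7$-free graphs [1] and on $(P_6+rP_3)$-free graphs [3], and quasi-polynomial when any fixed linear forest is excluded [16]. Polynomial time was open already for $2P_4$-free graphs [14].

**Theorem 2.** *For every fixed $r\ge1$, List 3-Coloring is solvable in polynomial time on $rP_7$-free graphs.*

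The next theorem shows that $P_2$ cannot be replaced by $P_4$ in Theorem 1, unless P = NP.

**Theorem 3.** *4-Coloring is NP-complete on $(P_5+3P_4)$-free graphs.*

Every linear forest on at most seven vertices, other than $P_7$ and $P_4+P_3$, is an induced subgraph of some $rP_3$ or $P_6+rP_2$. This gives a classification for small $H$.

**Corollary 4.** *Let $H\ne P_4+P_3$ have at most seven vertices. On $H$-free graphs, 4-Coloring and 4-Precoloring Extension are polynomial if $H$ is a linear forest other than $P_7$, and NP-complete otherwise.*

The cases $P_4+P_3$ and $P_6+P_3$ are not settled here. The exponents of our algorithms are very large.

**Method and credit.** We reduce to polynomially many instances in which every small configuration has many copies that cannot conflict with one another (Theorem 5). Branching on a vertex whose neighborhood meets many configurations is a known source of quasi-polynomial algorithms [8, 10, 16]. We make it polynomial by combining the minimax theorem with VC-dimension, a combination used for other purposes in [2, 15]. From [5] we take the ideas of a seed, of orthogonal neighborhoods, and of a Boolean variable that chooses a pair of colors.

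## 2. Preliminaries

All colorings are proper. An *$L$-coloring* gives each vertex $v$ a color from its list $L(v)\subseteq[4]=\{1,2,3,4\}$. We identify vertex sets with the subgraphs they induce. For a pair of colors $\gamma$, put $\bar\gamma=[4]\setminus\gamma$. Two pairs *cross* if they share exactly one color.

A vertex outside a set $M$ is *complete* to $M$ if it is adjacent to all of $M$, *anticomplete* if it is adjacent to none of $M$, and *mixed* on $M$ otherwise. If $a$ is mixed on a connected set $M$, there is an induced path $a-b-c$ with $b,c\in M$. A *module* is a set on which no vertex is mixed. It is *proper* if it is not the whole vertex set.

Besides Ramsey's theorem and the minimax theorem, we use the following facts.

1. 2-SAT is polynomial, and so is list coloring with lists of size at most two [7].
2. On $P_7$-free graphs, a list 3-coloring can be found in polynomial time if one exists [1].
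3. If a graph with at least two vertices and its complement are both connected, then its maximal proper modules partition its vertex set [9]. They can be computed in polynomial time.
4. (Sauer–Shelah.) A set system of VC-dimension at most $d$ has at most $(N+1)^d$ traces on any $N$ points.
5. (Vapnik–Chervonenkis [18].) For all $d$ and $\varepsilon>0$ there is $q=q(d,\varepsilon)$ with the following property. Given a finite set system of VC-dimension at most $d$ and a probability distribution $\nu$ on its points, there are points $w_1,\dots,w_q$, not necessarily distinct, such that every set $A$ of the system satisfies
$$\bigl|\,\nu(A)-|\{j:w_j\in A\}|/q\,\bigr|\le\varepsilon .$$

## 3. The replication theorem

Let $G$ have lists $L_0(v)\subseteq[4]$. A *partial coloring* $f$ is an $L_0$-coloring of an induced subgraph. If $v$ is colored, put $L_f(v)=\{f(v)\}$. Otherwise let $L_f(v)$ be $L_0(v)$ minus the colors on the neighbors of $v$. Extending $f$ can only shrink these lists.

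Call $f$ *closed* if every uncolored vertex has $|L_f(v)|\ge2$. To *close* $f$, repeatedly color an uncolored vertex whose list is a singleton, and discard $f$ if an empty list appears. This loses no $L_0$-coloring of $G$ that extends $f$.

Fix $S\subseteq V(G)$. An *$m$-replication* of a set $J\subseteq V(G)$, with respect to $f$, consists of $m$ maps $v\mapsto v^i$ from $J$ to $V(G)$ such that:

- **(R1)** each map is an isomorphism from $G[J]$ onto an induced subgraph of $G$, and $N(v^i)\cap S=N(v)\cap S$ for all $v\in J$;
- **(R2)** if $i\neq j$ and $u^iv^j\in E(G)$, then $L_f(u)\cap L_f(v)=\emptyset$.

Only the lists of the original vertices appear in (R2). The copies may overlap. However, if $u^i=v^j$ and $w\in J$ is adjacent to $u$, then $w^iv^j$ is an edge. So copies of a graph without isolated vertices are disjoint whenever there are no edges between them.

**Theorem 5.** *Fix $t,h,m$. Given a $P_t$-free graph $G$, lists $L_0$, a set $S$ with $|S|\le h$, and a partial coloring $f_0$, one can compute in polynomial time a family $\mathcal F$ of closed partial colorings extending $f_0$ such that:*

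1. *for each $f\in\mathcal F$, every set of at most $h$ vertices has an $m$-replication with respect to $f$;*
2. *every $L_0$-coloring of $G$ extending $f_0$ extends a member of $\mathcal F$.*

**Proof.** All constants below depend only on $t,h,m$. For the analysis, fix an $L_0$-coloring $\varphi$ of $G$ extending $f_0$.

*The system $\{N(v):v\in V(G)\}$ has VC-dimension at most a constant $d$.* A sufficiently large shattered set contains a large subset $A$ that is monochromatic under $\varphi$. For each pair $u,v\in A$, choose $y_{uv}$ with $N(y_{uv})\cap A=\{u,v\}$. By Ramsey's theorem there are $u_1,\dots,u_t\in A$ for which all the $y_{u_iu_j}$ have the same color. Then $u_1-y_{u_1u_2}-u_2-\cdots-u_t$ is an induced path, a contradiction.

Put $\eta=(mh)^{-2}$ and $q=q(d,\eta/8)$. Consider a closed partial coloring $f$, and write $V_\alpha=\{v:L_f(v)=\alpha\}$. A *threshold set* is a set
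$$\{v\in V_\alpha:\ v\text{ is adjacent to at least }\theta\text{ entries of }(w_1,\dots,w_q)\},$$
where $|\alpha|\ge2$, $\theta\in\{1,\dots,q\}$ and $w_1,\dots,w_q\in V(G)$. We allow two kinds of *moves*, each with a *target*.

- Choose a vertex $u$, a set $\beta\subseteq[4]$ with $|\beta|\ge2$, and $i\in\beta$. Give $u$ color $i$. The target is $N(u)\cap V_\beta$.
- Choose a threshold set $D$ and a color $i$. Give all of $D$ color $i$. The target is $D$.

There are polynomially many moves, and every target is a threshold set.

Suppose that $\varphi$ extends $f$. Call a move *correct* if it agrees with $\varphi$. A correct move strictly shrinks the list of every vertex in its target. Call a set of at most $h$ vertices *bad* if it has no $m$-replication with respect to $f$.

*Claim 1. There is a constant $\delta>0$ such that, for every probability distribution on bad sets, the target of some correct move meets a random bad set with probability at least $\delta$.*

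Order each bad set. Its *type* records its size, the adjacencies between its positions, and the list and the neighborhood in $S$ of each position. The number of types is at most a constant $\tau$. Condition on a type of probability at least $1/\tau$.

Take $m$ independent samples. The order-preserving maps from the first sample to the $m$ samples satisfy (R1), so they violate (R2). By the union bound, there are two positions, possibly equal, with the following property. Their lists $\alpha,\beta$ intersect, and if $\mu,\nu$ are the distributions of the vertices in these positions, then independent $u\sim\mu$ and $v\sim\nu$ are adjacent with probability at least $\eta$.

The ends of an edge have disjoint lists if one of them is colored. Hence $|\alpha|,|\beta|\ge2$. Since there are only four colors, $|\alpha\setminus\beta|+|\beta\setminus\alpha|\le3$. By symmetry assume $|\alpha\setminus\beta|\le1$.

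If some vertex $u$ has $\nu(N(u))\ge\eta/8$ and $\varphi(u)\in\beta$, a correct move of the first kind has a target of $\nu$-measure at least $\eta/8$.

Otherwise, apply Fact 5 to $\nu$ and the neighborhood system, with error $\eta/8$. Let $D$ consist of the vertices of $V_\alpha$ adjacent to at least $\eta q/4$ of the resulting entries. Every $u\in D$ has $\nu(N(u))\ge\eta/8$, so $\varphi(u)\in\alpha\setminus\beta$. Thus $D$ is monochromatic and is the target of a correct move. Also $D$ contains every $u\in V_\alpha$ with $\nu(N(u))\ge\eta/2$. The $\mu$-average of $\nu(N(u))$ is at least $\eta$, so $\mu(D)\ge\eta/2$.

This proves Claim 1 with $\delta=\eta/(8\tau)$.

*Claim 2. For some constant $k$, there are at most $k$ correct moves whose targets together meet every bad set.*

We may assume that a bad set exists. For a bad set $J$, let $R_J$ be the set of correct moves whose target meets $J$. By Claim 1 and the minimax theorem, some distribution on correct moves gives every $R_J$ measure at least $\delta$.

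The targets of any $N$ moves are defined using at most $qN$ vertices. Membership of $v$ in these targets is determined by $L_f(v)$ and the adjacency of $v$ to those vertices. By Fact 4, the system $\{R_J\}$ therefore has at most $\bigl(16(qN+1)^d\bigr)^h$ traces on the $N$ moves. This is less than $2^N$ for large $N$, so the system has bounded VC-dimension. Fact 5 with error $\delta/2$ proves Claim 2.

*The algorithm.* Start with the closure of $f_0$ and perform $3h+1$ rounds. In each round, apply to each current $f$ every set of at most $k$ moves. Keep the results that are partial colorings extending $f$, and close them. After the last round, discard by exhaustive search every partial coloring that has a bad set. This takes polynomial time and ensures assertion 1.

For assertion 2, follow the branch that uses the moves of Claim 2 in every round. It always agrees with $\varphi$. Shrinking lists preserves replications, so a set $J$ that is bad at the end was bad in every round. Then $\sum_{v\in J}|L_f(v)|$ decreased $3h+1$ times, which is impossible. So this branch is not discarded. ∎

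**Proof of Theorem 2.** An $rP_7$-free graph is $P_{8r}$-free. Apply Theorem 5 with $h=7$, $m=r$, and with $S$ and $f_0$ empty. Let $f\in\mathcal F$. The lists of the uncolored vertices are subsets of $\{1,2,3\}$ of size at least two, so they pairwise intersect. A replication of an uncolored induced $P_7$ would therefore be an induced $rP_7$. Hence the uncolored subgraph is $P_7$-free, and Fact 2 applies. ∎

## 4. Proof of Theorem 1

Let $G$ be $(P_6+rP_2)$-free. It is $P_t$-free for $t=3r+6$. We may assume that $G$ is connected, has at least two vertices, and contains no $K_5$. By Theorem 2, or by [3], we can solve list-coloring instances with at most three colors on $(P_6+rP_2)$-free graphs. We call this algorithm *the oracle*.

### 4.1 The seed and the replications

**Lemma 6.** *One can find in polynomial time a set $S$ with $|S|\le 2r+6$ such that every component of $G-N[S]$ has a vertex of $G$ complete to it.*

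**Proof.** If $G$ has an induced $P_6$, greedily extend it to a maximal induced $P_6+jP_2$, and let $S$ be its vertex set. Then $j<r$. Every component of $G-N[S]$ is a single vertex, and this vertex has a neighbor.

Otherwise we use a Gyárfás path argument. Call a set *wild* if no vertex is complete to it. We grow an induced path $P=v_1-\cdots-v_k$ such that every wild component of $G-N[P]$ has a neighbor in $A=N(v_k)\setminus N[\{v_1,\dots,v_{k-1}\}]$. Any single vertex is such a path.

Suppose a wild component exists. Choose $a\in A$ with neighbors in as many wild components as possible. We claim it has a neighbor in all of them. If it has none in a wild component $K'$, choose $a'\in A$ with a neighbor in $K'$. By the choice of $a$, some wild component $K$ contains a neighbor of $a$ and none of $a'$. Since $a$ is mixed on $K$ and $a'$ on $K'$, there are induced paths $a-b-c$ into $K$ and $a'-b'-c'$ into $K'$. Join them by the edge $aa'$ if it exists, and through $v_k$ otherwise. The result is an induced path on at least six vertices, a contradiction.

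Put $v_{k+1}=a$. Each new wild component is a proper subset of an old wild component $K$, so it has a neighbor in $K\cap N(a)$. The invariant is thus preserved. The process stops with $k\le5$, and we take $S=V(P)$. ∎

Put $h=150t+8$. Choose $m$ so that every coloring of the pairs of an $m$-set with $2^{h^2}$ colors has a monochromatic $(r+4)$-set. For each extension $f_0$ of the given precoloring to $S$, apply Theorem 5 with $L_0(v)=[4]$ for all $v$.

Fix a resulting partial coloring $f$, and write $L=L_f$. It suffices to find an $L$-coloring of each component of the uncolored subgraph whenever $f$ extends to $G$. We answer yes if this succeeds for some $f$.

By the choice of $m$, every set $J$ with $|J|\le h$ has a *homogeneous* replication. This has copies numbered $0,\dots,r+3$, and for all $u,v\in J$ the adjacency of $u^i$ and $v^j$ is the same for all $i<j$.

Given such a replication, call $u,v\in J$ *linked* if $u^iv^j$ is an edge for some $i\ne j$. Linked vertices have disjoint lists, so no vertex is linked to itself. Call a vertex *tied* if it is linked to some vertex.

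**Lemma 7.** *Fix a homogeneous replication of $J$. Let $a-b-c$ be an induced path in $J$, no two of whose vertices are linked. Then every vertex linked to $a$ is linked to $b$ or $c$, and every vertex of $S$ adjacent to $a$ is adjacent to $b$ or $c$.*

**Proof.** Otherwise some vertex $y$ is adjacent to $a^i$ and to neither $b^i$ nor $c^i$, for all $1\le i\le r+2$. Indeed, if $v$ violates the first assertion, take $y=v^0$ or $y=v^{r+3}$. For the second assertion, take the offending vertex of $S$.

These $r+2$ copies of the path are disjoint and have no edges between them. The vertex $y$ lies in none of them, since it has a neighbor in each. Now $c^1-b^1-a^1-y-a^2-b^2$ and the edges $b^ic^i$ for $3\le i\le r+2$ form an induced $P_6+rP_2$. ∎

**Lemma 8.** *Let $\gamma$ be a pair of colors. There is no induced path $v_1-\cdots-v_6$ in $G$ in which all six lists meet $\gamma$ and the lists of $v_3,v_4,v_5$ contain $\gamma$.*

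**Proof.** Take a homogeneous replication of such a path. The lists of $v_3,v_4,v_5$ meet all six lists, so these vertices are not tied. Lemma 7, applied to $v_2-v_3-v_4$ and $v_6-v_5-v_4$, shows that $v_2$ and $v_6$ are not tied. Hence no two vertices are linked, and $G$ contains an induced $(r+4)P_6$, a contradiction. ∎

### 4.2 Easy components

Let $C$ be a component of the uncolored subgraph. All its lists have size at least two. We may assume $|C|\ge2$.

If $C$ has no neighbor in $S$, then by Lemma 6 every 4-coloring of $G$ uses at most three colors on $C$. We apply the oracle to each set of three colors.

If the complement of $C$ is disconnected, then $C$ splits into two nonempty parts that are complete to each other. They must use disjoint sets of at most three colors each. We try all choices with the oracle.

Assume from now on that neither case holds. By Fact 3, the maximal proper modules of $C$ partition it. Call the connected components of these modules *blobs*. Each blob is a module of $C$, and every connected proper module of $C$ lies in a blob.

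The *attachments* of a blob $Q$ are its neighbors in $C\setminus Q$. There is at least one, and each is complete to $Q$. So every $L$-coloring of $C$ uses at most three colors on $Q$.

An edge of $C$ is *external* if its ends lie in different blobs. The only module of $C$ containing both ends of an external edge is $C$ itself.

**Lemma 9.** *If there is no induced path $s-a-b-c$ with $s\in S$ and $a,b,c\in C$, then an $L$-coloring of $C$ can be found in polynomial time if one exists.*

**Proof.** Choose $s\in S$ with a neighbor in $C$, say with $f(s)=4$. By hypothesis, each component of $C\setminus N(s)$ is a proper module of $C$. So every external edge has an end adjacent to $s$, and color 4 cannot cause a conflict between blobs.

Say that $I\subseteq\{1,2,3\}$ *suffices* for a blob $Q$ if $Q$ has an $L$-coloring with at most three colors, all in $I\cup\{4\}$. The oracle decides this. Replace $Q$ by a stable set containing one vertex $q_I$, with list $\{1,2,3\}\setminus I$, for each $I$ that does not suffice. Join two new vertices when their blobs are distinct and adjacent.

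The resulting graph $C'$ arises from an induced subgraph of $C$ by adding nonadjacent twins. No two vertices of $P_6+rP_2$ have the same neighborhood, so $C'$ is $(P_6+rP_2)$-free and the oracle applies to it.

Suppose $C$ has an $L$-coloring. The set of colors other than 4 used on $Q$ suffices for $Q$. It therefore contains a color outside each insufficient $I$, and we give that color to $q_I$. This colors $C'$.

Conversely, suppose $C'$ is colored, and let $I$ be the set of colors on the stable set replacing $Q$. Then $I$ suffices, since otherwise $q_I$ would have a color outside $I$. Coloring each $Q$ from its set $I\cup\{4\}$ gives an $L$-coloring of $C$. ∎

### 4.3 Structure of the remaining components

We may now fix an induced path $s-a_0-b_0-c_0$ with $s\in S$ and $a_0,b_0,c_0\in C$. From here on, neighborhoods are taken in $C$ unless stated otherwise.

**Lemma 10.** *For every $B\subseteq C$ with $|B|\le5$ there is $T\subseteq B$ such that:*

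- **(T1)** *every vertex of $T$ has a list of size two;*
- **(T2)** *every external edge within $B$ has an end in $T$;*
- **(T3)** *if $a\in T$ and $a-b-c$ is an induced path in $B$ with pairwise intersecting lists, then one of $b,c$ belongs to $T$ and has list $L(a)$.*

**Proof.** Let $uv$ be an external edge and let $w\in C\setminus\{u,v\}$. We first construct a short *chain* from $uv$ to $w$, as in [4].

Put $M_0=\{u,v\}$, and obtain $M_{j+1}$ from $M_j$ by adding all vertices of $C$ mixed on $M_j$. These sets eventually equal $C$. Let $x_k=w\in M_k\setminus M_{k-1}$. For $j=k,\dots,2$, the vertex $x_j$ is mixed on $M_{j-1}$ but not on $M_{j-2}$. Choose $x_{j-1}\in M_{j-1}\setminus M_{j-2}$ whose adjacency to $x_j$ is opposite to that of the vertices of $M_{j-2}$.

Each $x_j$ is mixed on $\{u,v,x_1,\dots,x_{j-1}\}$. Hence, in any induced subgraph containing the chain, a module containing $u$ and $v$ contains $w$.

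Call an index $j\ge2$ *dense* if $x_j$ is complete to $M_{j-2}$. Three pairwise nonconsecutive dense indices would give a $K_5$ with $u,v$, so at most four indices are dense. Each run of consecutive nondense indices in $\{2,\dots,k\}$ gives an induced path, and so has fewer than $t$ elements. Thus $k\le 1+4+5(t-1)=5t$.

Let $J$ consist of $B$, the vertices $a_0,b_0,c_0$, and a chain from each external edge within $B$ to each of $a_0,b_0,c_0$ that is not an end of that edge. Then $|J|\le 8+30\cdot5t=h$. Take a homogeneous replication of $J$. Let $T'$ be its set of tied vertices, and put $T=T'\cap B$.

Linked vertices of $C$ have complementary lists of size two. This gives (T1), and with Lemma 7 it gives (T3).

By Lemma 7, $T'$ contains one of $a_0,b_0,c_0$. Also, every component $M$ of $J\setminus T'$ is a module of $G[J]$. Indeed, a vertex $a$ mixed on $M$ would be tied and would start an induced path $a-b-c$ with $b,c$ not tied, contrary to Lemma 7. If an external edge within $B$ had no end in $T$, it would lie in such a module $M$. The chains would force $a_0,b_0,c_0\in M$, a contradiction. This proves (T2). ∎

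Call a vertex of $C$ *big* if its list has size at least three. Such a list meets every list in $C$. A blob is *big* if it contains a big vertex. Let $X$ be the set of vertices of $C$ outside the big blobs. By Fact 1 we may assume that a big blob exists.

A *port* is an attachment of a big blob. If $B$ contains a port and a big vertex of a blob to which it is attached, then the port lies in $T$, by (T1) and (T2). So ports have lists of size two. It follows that there are no edges between different big blobs, and that all ports lie in $X$. Moreover, (T3) gives:

- **(P1)** If $a$ is a port and $a-b-c$ is an induced path in $C$ with pairwise intersecting lists, then $L(a)=L(b)$ or $L(a)=L(c)$.

We use three consequences.

- **(P2)** Two attachments of the same big blob are adjacent if their lists cross.
- **(P3)** Adjacent ports with crossing lists have the same big neighbors.
- **(P4)** If the list of a port crosses a pair $\gamma$, then the port is not mixed on any connected subset of $C$ all of whose lists contain $\gamma$.

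A counterexample to (P2) or (P3) would give a path $a-z-b$ or $a-b-z$, with $z$ big, violating (P1). A counterexample to (P4) would give a path $a-b-c$ with $\gamma\subseteq L(b)\cap L(c)$, again violating (P1).

### 4.4 A 2-SAT formula

Let $Z$ be the set of big vertices $z$ such that $\{z\}$ is a blob and, for some pair $\gamma$, every neighbor of $z$ has list $\gamma$ or $\bar\gamma$. Call $\gamma$ and $\bar\gamma$ the *sides* of $z$.

We use one Boolean variable for each vertex of $X\cup Z$. For $x\in X$, its two literals say which color of $L(x)$ is used. For $z\in Z$, they say which side contains the color of $z$.

A *test graph* is the subgraph induced by $X$ and one or two big blobs. Define a formula $\Phi$ as follows. Consider each test graph and each two literals about its vertices, possibly equal. If no $L$-coloring of the test graph satisfies both literals, add a clause forbidding their conjunction.

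Each test takes polynomial time. Restrict the lists according to the literals. Guess a set of at most three colors for each big blob of the test graph, and check it with the oracle. Remove these colors from the lists of the blob's attachments, and apply Fact 1 to $X$.

Every $L$-coloring of $C$ satisfies $\Phi$. It remains to construct an $L$-coloring of $C$ from a satisfying assignment.

Such an assignment gives an $L$-coloring $\psi$ of $X$ and a side $\sigma(z)$ for each $z\in Z$. It has the following property.

> $(*)$ Any two true literals hold together in some $L$-coloring of any test graph containing their vertices.

We call these colorings *test colorings*.

**Lemma 11.** *The coloring $\psi$ extends to every big blob $Q$ with $|Q|\ge2$.*

**Proof.** Let $A$ be the set of attachments of $Q$. If $|\psi(A)|\le2$, apply $(*)$ to attachments representing these colors. This gives a coloring of $Q$ avoiding $\psi(A)$.

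Otherwise, rename the colors so that $a_1,a_2,a_3\in A$ have $\psi(a_i)=i$. Since $Q$ contains an edge, any coloring of $X\cup Q$ uses at most two colors on $A$. By $(*)$, every list in $A$ therefore meets each of $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. So none of these lists contains 4.

If the lists of $a_1,a_2,a_3$ are distinct, these vertices form a triangle by (P2), and with an edge of $Q$ they form a $K_5$. So we may assume $L(a_1)=L(a_2)=\{1,2\}$. Then $a_3$ is adjacent to both by (P2). A test coloring giving $a_1,a_2$ colors $1,2$ now uses three colors on $A$, a contradiction. ∎

Call a vertex $z\notin Z$ *stuck* if $\{z\}$ is a big blob and $L(z)\subseteq\psi(N(z))$.

**Lemma 12.** *Let $z$ be stuck and let $A=N(z)$. After renaming the colors, the following hold.*

1. *$L(z)=\{1,2,3\}$ and $A=A_1\cup A_2\cup A_3$, where each $A_i$ is nonempty and its vertices have list $\{i,4\}$ and $\psi$-color $i$.*
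2. *Every big blob with an attachment in $A$ is a single vertex $z'$ with $N(z')=A$ and $1\in L(z')$.*
3. *No vertex of $X\setminus A$ with 4 in its list has a neighbor in $A_1$.*

**Proof.** (1) Put $I=\psi(A)$. By (P2), all vertices of $A$ with $\psi$-color $i$ have the same list, say $\{i,p(i)\}$. Choose one such vertex $a_i$ for each $i\in I$.

Suppose $p(i)=j\in I$ and $p(j)\ne i$. Then $a_i$ and $a_j$ are adjacent by (P2), so giving $a_j$ color $j$ forces $a_i$ to have color $i$. We say that $j$ *forces* $i$. No set of at most two colors can force all of $I$ by repeated forcing, since the test coloring supplied by $(*)$ would leave no color for $z$.

Consider the digraph with arcs $i\to p(i)$. If all colors of $I$ lead to the same cycle, then two colors of that cycle force all of $I$. So this does not happen.

If $|I|=4$, the digraph must consist of two 2-cycles. Then $z\in Z$, a contradiction. Hence we may assume $I=L(z)=\{1,2,3\}$. If there is a cycle, it is a 2-cycle and the third color points to 4, so again $z\in Z$. Thus there is no cycle, and the colors $i$ with $p(i)=4$ force all of $I$. There must be three of them, which proves (1).

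(2) By (P2), the sets $A_i$ are pairwise complete. By (P3), a big vertex $z'$ with a neighbor in $A$ is complete to $A$. Its blob is complete to the triangle $a_1a_2a_3$, and so equals $\{z'\}$, as $G$ has no $K_5$.

The list of any neighbor of $z'$ crosses some $L(a_j)$. This neighbor is adjacent to $a_j$ by (P2), and hence to $z$ by (P3). So $N(z')=A$.

Take a test coloring of $X\cup\{z,z'\}$ giving $a_2,a_3$ colors $2,3$. It gives $z$ color 1, then $a_1$ color 4, and then $z'$ color 1. So $1\in L(z')$.

(3) Suppose $x$ is such a vertex, and choose $a_1\in A_1$ adjacent to it. Suppose that $x$ is not adjacent to $a_j$ for some $j\in\{2,3\}$. Apply Lemma 10 to $B=\{z,a_1,a_j,x\}$. Since $a_j\in T$, property (T3) for $a_j-a_1-x$ gives $x\in T$ and $L(x)=\{j,4\}$. Then $x-a_1-z$ violates (T3).

So $x$ is complete to $\{a_1,a_2,a_3\}$. As in (2), a test coloring giving $a_2,a_3$ colors $2,3$ gives $x$ color 1. By symmetry $\{1,2,3\}\subseteq L(x)$, contradicting $x\in X$. ∎

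### 4.5 Constructing the coloring

Start with the coloring $\psi$ of $X$.

**Step 1.** Process once each set $A$ that is the neighborhood of a stuck vertex, naming the colors as in Lemma 12. Recolor $A_1$ with 4, and give color 1 to every big vertex with neighborhood $A$.

By Lemma 12, these sets $A$ are pairwise disjoint and the coloring remains proper. The attachments of all other big blobs keep their $\psi$-colors. No vertex of $Z$ is colored in this step.

**Step 2.** Color every remaining big blob that is not a single vertex of $Z$. This is possible by Lemma 11 and the definition of stuck, and the oracle finds the colorings. We impose one preference. If $|Q|\ge2$, all attachments of $Q$ have the same list $\gamma$, and $Q$ has an $L$-coloring with colors in $\bar\gamma$, then we use such a coloring.

Next consider $z\in Z$ with $\sigma(z)\not\subseteq L(z)$. The set $\sigma(z)\cap L(z)$ contains exactly one color. By $(*)$ no neighbor of $z$ has this color, so we give it to $z$.

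**Step 3.** Insert the remaining vertices $z\in Z$ one at a time. Each satisfies $\sigma(z)\subseteq L(z)$. To insert $z$, we will swap the two colors of $\sigma(z)$ on a set $K$, and then give $z$ a color in $\sigma(z)$. The set $K\cup\{z\}$ will be connected, and all its lists will contain $\sigma(z)$.

Swaps of this form have the following property.

> $(**)$ Let $z\in Z$ have sides $\gamma,\bar\gamma$, let $x\in N(z)$, and let $u\in N(x)$. No swap moves the color of $u$ from one of $\gamma,\bar\gamma$ to the other.

To see this, consider a swap on $K$ made to insert $z'$. The assertion is clear if $\sigma(z')\in\{\gamma,\bar\gamma\}$. Otherwise $L(x)$ crosses $\sigma(z')$, so $x\notin K$ and $x$ is not adjacent to $z'$. By (P4), $x$ has no neighbor in $K$. Hence $u\notin K$.

Now let $z$ be the next vertex to insert, say with $\sigma(z)=\gamma=\{1,2\}$. Consider the subgraph of $C$ induced by $z$ and the vertices currently colored 1 or 2. Let $F$ be its component containing $z$. All lists in $F$ meet $\gamma$, and the neighbors of $z$ in $F$ have list $\gamma$.

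**Lemma 13.** *$F$ is bipartite.*

**Proof.** Otherwise $F$ has an induced odd cycle, which must contain $z$. It is not a triangle, since some test coloring gives $z$ a color in $\gamma$. If its length is at least seven, six consecutive vertices with $v_4=z$ contradict Lemma 8. So the cycle is $z-x-u-v-x'-z$, where $L(x)=L(x')=\gamma$.

The edge $uv$ is external, because a blob containing $u$ and $v$ would contain $x$ and then $z$. Apply Lemma 10 to the cycle. By (T2) and symmetry we may assume $v\in T$. Then (T3) for $v-x'-z$ gives $L(v)=\gamma$.

At most one of $u,v$ lies in a big blob, so some test graph contains the cycle. Consider any $L$-coloring of this test graph that gives $z$ a color in $\gamma$. It gives $x$ and $v$ the two different colors of $\gamma$, so all their common neighbors receive colors in $\bar\gamma$.

We show that the current color of $u$ lies in $\bar\gamma$, contradicting $u\in F$.

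Suppose first that $u\in X$. By $(*)$, $\psi(u)\in\bar\gamma$. Since $L(u)$ also meets $\gamma$, it crosses $L(x)$. As $u$ is not adjacent to $z$, (P3) shows that $u$ is not a port. So Step 1 did not recolor $u$, and by $(**)$ its color is still in $\bar\gamma$.

Suppose next that $u$ lies in a big blob $Q$. Then $x$ and $v$ are attachments of $Q$. An attachment whose list crosses $\gamma$ would be adjacent to $x$ by (P2), and then to $z$ by (P3), which is impossible. So every attachment of $Q$ has list $\gamma$ or $\bar\gamma$.

- If $Q=\{u\}$, then $u\in Z$, and $(*)$ gives $\sigma(u)=\bar\gamma$. So $u$ first received a color in $\bar\gamma$.
- If $|Q|\ge2$, a test coloring as above colors $Q$ from $\bar\gamma$ and uses both colors. So no attachment has list $\bar\gamma$. By our preference, Step 2 colored $Q$ from $\bar\gamma$.

In both cases $(**)$ shows that the color of $u$ is still in $\bar\gamma$. ∎

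By Lemma 13, within each component of $F-z$ all neighbors of $z$ have the same color. Call this color the *label* of the component. Call a vertex *pinned* if its list does not contain $\gamma$.

Suppose that for some $i\in\gamma$ no component with label $i$ contains a pinned vertex. Swap colors 1 and 2 on all these components, and give $z$ color $i$. This is a valid insertion of the promised form.

Otherwise, for $i=1,2$, take a shortest path in $F$ from $z$ to a pinned vertex $e_i$ in a component with label $i$. The two paths form an induced path
$$e_1-\cdots-x_1-z-x_2-\cdots-e_2 .$$
Here $x_i$ has color $i$ and list $\gamma$, so $x_i\neq e_i$. If this path has at least six vertices, a subpath contradicts Lemma 8. Hence it is $e_1-x_1-z-x_2-e_2$, where $e_1$ has color 2 and $e_2$ has color 1.

Since $e_1$ is pinned, $1\notin L(e_1)$. Since $L_0(e_1)=[4]$, the vertex $e_1$ has a neighbor $y$ in $G$ with $f(y)=1$. The lists of $x_1,z,x_2,e_2$ all contain 1, so none of these vertices is adjacent to $y$. Thus
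$$y-e_1-x_1-z-x_2-e_2$$
is an induced path contradicting Lemma 8.

So every insertion succeeds, and we obtain an $L$-coloring of $C$ in polynomial time. This proves Theorem 1. ∎

## 5. Proof of Theorem 3

Membership in NP is clear. We reduce from 3-SAT, using the device of joining vertices with disjoint lists, as in [11]. We write lists as strings of colors.

**Construction.** For each variable, create a vertex with list $12$, where color 1 means true. For each clause, create a vertex $z$ with list $123$. Join $z$ to the variable vertex of its $j$-th literal by a path, whose interior we call a *wire*. Starting from $z$, the lists on the wire are
$$\begin{aligned}
j=1:&\quad 12,\ 24,\ 41,\ 13,\ 34,\ 4\ell;\\
j=2:&\quad 23,\ 34,\ 42,\ 21,\ 13,\ 34,\ 4\ell;\\
j=3:&\quad 31,\ 14,\ 43,\ 32,\ 21,\ 13,\ 34,\ 4\ell.
\end{aligned}$$
Here $\ell\in\{1,2\}$ is the color of the variable vertex that makes the literal false. Call this graph $G_0$.

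If $z$ has color $j$, every vertex of its $j$-th wire is forced to take its second listed color, so the $j$-th literal is true. Conversely, take a satisfying assignment and choose a true literal, say the $j$-th, in each clause. Give $z$ color $j$, use the second colors on that wire, and use the first colors on the other two wires. So $G_0$ is list colorable exactly when the formula is satisfiable.

Form $G_1$ from $G_0$ by joining all pairs of vertices with disjoint lists. Form $G_2$ from $G_1$ by adding a clique $s_1,\dots,s_4$ and joining $s_i$ to every vertex whose list omits $i$. Then $G_2$ is 4-colorable exactly when the formula is satisfiable.

**$G_2$ is $(P_5+3P_4)$-free.** Divide the vertices with two-element lists into three *classes*, according to the partitions $12|34$, $13|24$ and $14|23$. Call a path of $G_1$ *plain* if its lists pairwise intersect. A plain path is a path of $G_0$, and it carries at most one of the two lists of each class. We claim:

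- **(a)** every plain four-vertex path meets all three classes;
- **(b)** there is no plain five-vertex path.

A path of $G_0$ with at least four vertices that contains a variable vertex also contains a vertex with list $34$, so it is not plain. It thus suffices to consider one clause vertex and its three wires. The table shows the following.

- Any three consecutive lists on a wire are distinct, and any five consecutive lists include four distinct ones.
- The first four lists of each wire are distinct.
- The six lists in the first two positions of the three wires are distinct.
- The first three lists of a wire differ from the first list of each other wire.

So every four-vertex path here has three distinct two-element lists, and every five-vertex path has four. This proves (a) and (b).

Suppose $G_2$ contains an induced $P_5+3P_4$, and suppose first that this copy contains some $s_i$. Another component of the copy contains a four-vertex path $R$ in $G_1$ all of whose lists contain $i$. This path is plain. No three consecutive vertices of a path in $G_0$ all have 4 in their lists, so $i\ne4$. By (a), all three pairs containing $i$ occur as lists on $R$.

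A neighbor of $s_i$ is either another $s_j$ or a vertex with a two-element list omitting $i$. In both cases it has a neighbor in $R$. This is a contradiction, since $s_i$ has a neighbor in its own component.

So the copy lies in $G_1$. A component that is not plain contains two vertices with complementary lists, and then no other component can meet their class. By (b), the $P_5$ is not plain. The three copies of $P_4$ therefore miss a class, and by (a) they are not plain either. The four components thus require four different classes, a contradiction. ∎

## References

1. F. Bonomo, M. Chudnovsky, P. Maceli, O. Schaudt, M. Stein, M. Zhong. Three-coloring and list three-coloring of graphs without induced paths on seven vertices. *Combinatorica* 38 (2018).
2. N. Bousquet, A. Lagoutte, S. Thomassé. Clique versus independent set. *European J. Combin.* 40 (2014).
3. M. Chudnovsky, S. Huang, S. Spirkl, M. Zhong. List 3-coloring graphs with no induced $P_6+rP_3$. *Algorithmica* 83 (2021).
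4. M. Chudnovsky, R. Kim, S. Oum, P. Seymour. Unavoidable induced subgraphs in large graphs with no homogeneous sets. *J. Combin. Theory Ser. B* 118 (2016).
5. M. Chudnovsky, S. Spirkl, M. Zhong. Four-coloring $P_6$-free graphs, I and II. *SIAM J. Comput.* (2024); arXiv:1802.02282 and arXiv:1802.02283.
6. J.-F. Couturier, P. Golovach, D. Kratsch, D. Paulusma. List coloring in the absence of a linear forest. *Algorithmica* 71 (2015).
7. K. Edwards. The complexity of colouring problems on dense graphs. *Theoret. Comput. Sci.* 43 (1986).
8. E. Galby, P. T. de Lima, A. Munaro, A. Nikabadi. Odd Cycle Transversal on $H$-free graphs. arXiv:2609.30900.
9. T. Gallai. Transitiv orientierbare Graphen. *Acta Math. Acad. Sci. Hungar.* 18 (1967).
10. P. Gartland, D. Lokshtanov. Independent set on $P_k$-free graphs in quasi-polynomial time. FOCS 2020.
11. P. Golovach, D. Paulusma, J. Song. Closing complexity gaps for coloring problems on $H$-free graphs. *Inform. and Comput.* 237 (2014).
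12. S. Hajebi, Y. Li, S. Spirkl. Complexity dichotomy for List-5-Coloring with a forbidden induced subgraph. *SIAM J. Discrete Math.* (2022); arXiv:2105.01787.
13. S. Huang. Improved complexity results on $k$-coloring $P_t$-free graphs. *European J. Combin.* 51 (2016).
14. V. Jelínek, T. Klimošová, T. Masařík, J. Novotná, A. Pokorná. On 3-coloring of $(2P_4,C_5)$-free graphs. arXiv:2011.06173.
15. S. Moran, A. Yehudayoff. Sample compression schemes for VC classes. *J. ACM* 63 (2016).
16. M. Pilipczuk, M. Pilipczuk, P. Rzążewski. Quasi-polynomial-time algorithm for Independent Set in $P_t$-free graphs via shrinking the space of induced paths. SOSA 2021.
17. P. Rzążewski. Parameterized complexity of $k$-Coloring in graphs with no long induced paths. arXiv:2608.17835.
18. V. Vapnik, A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.* 16 (1971).
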